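\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\bub}{\mathbf{b}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
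\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Intrinsic explorations of CLE on LQG]{Intrinsic explorations of simple conformal loop ensembles on Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draw a $\CLE_\kappa$, $\kappa\in(8/3,4)$, on an independent $\sqrt\kappa$-quantum disk. Miller, Sheffield and Werner proved that exploring it along percolation interfaces cuts out independent quantum disks, whose boundary lengths form an explicit growth-fragmentation tree. We show that the same tree, with the same ratio $-\cos(4\pi/\kappa)$ of upward to downward jumps, arises from every exploration that finds the loops one at a time and consults only the explored part of the surface, viewed up to conformal maps. Besides percolation interfaces, this covers Brownian motion and the growth of LQG metric neighborhoods of the boundary. The main step is a strong Markov property: every stopping set of this kind leaves quantum disks that are independent given their boundary lengths.
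\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A conformal loop ensemble (CLE) on a Liouville quantum gravity (LQG) surface can be discovered from the boundary in many ways. We first recall the model, the tree that describes one of these ways, and what is known about the others.

\subsubsection{CLE on a quantum disk}
Throughout, $\kappa\in(8/3,4)$ and
\[
\gamma=\sqrt\kappa,\quad \alpha=4/\kappa,\quad Q=2/\gamma+\gamma/2,\quad c=25-6Q^2,\quad u=-\cos(\pi\alpha).
\]
A quantum surface is a domain with a field $h$, modulo the changes of coordinates $\phi\cdot h=h\circ\phi^{-1}+Q\log|(\phi^{-1})'|$. Let $P_x$ be the law of the $\gamma$-quantum disk of boundary length $x$. We embed a sample of $P_1$ in the unit disk $\D$, with a point sampled from its area measure at the origin and with a uniform rotation. On it we draw an independent non-nested $\CLE_\kappa$ with carpet $\CC$. We write $\p$ for the law of $\omega=(h,\CC)$, and $\T=\partial\D$. Loops are always taken together with their interiors, and lengths are quantum lengths.

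\subsubsection{The fragmentation tree}
With $\mathrm B$ the Beta function, set
\[
\Pi(dx)=\frac{\one_{0<x<1}+u\one_{x>1}}{(x|1-x|)^{\alpha+1}}\,dx,\qquad
\Upsilon(q)=\mathrm B(q-\alpha,1+2\alpha-q)\cos(\pi(q-\alpha)).
\]
By \cite[Proposition 5.2]{BBCK}, there is a L\'evy process $Z$, with no killing and no Gaussian part, that jumps by $\log x$ at rate $\one_{x>1/2}\Pi(dx)$ and has Laplace exponent
\begin{equation}\label{Psi}
\Psi(q)=\Upsilon(q)-\int_0^{1/2}x^q\,\Pi(dx),\qquad \alpha<\re q<2\alpha+1 .
\end{equation}
Let $Y$ be the process $e^Z$ parameterized by $\int e^{\alpha Z}$. The tree $\CT$ starts with $Y$, and each downward jump of size $l$ in the tree starts an independent copy of $Y$ from $l$.

The main theorem of Miller, Sheffield and Werner \cite[Theorem 1.1]{MSW} concerns the exploration of $\omega$ by a branching conformal percolation interface (CPI). It states that the boundary lengths of the unexplored domains form the tree $\CT$, and that given $\CT$ the loops are independent quantum disks, whose lengths are the upward jumps.

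\subsubsection{Other explorations}
That theorem has counterparts for non-simple CLE \cite{MSW2}, for the uniform exploration of $\CLE_4$ \cite{AHPS} and for disks weighted by nesting statistics \cite{HL}. Each of them treats a specific exploration built from SLE. On Boltzmann planar maps, in contrast, the spatial Markov property holds for any peeling algorithm, and even for stopping maps that no peeling produces \cite{AFS}. In the continuum, Le Gall and Riera \cite{LGR} proved it for metric hulls in Brownian disks. Ang and Gwynne \cite{AG} cut LQG surfaces, decorated by imaginary geometry fields, along rather general sets, including Brownian paths and metric balls. They showed that the pieces are conditionally independent given the germ of the decorated surface along the cut. For CLE on LQG we will condition on boundary lengths only, and identify both the law of the pieces and the evolution of their lengths.

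\subsection{Results of the present paper}

\subsubsection{Intrinsic rules}
A compact connected set $K$ with $\T\subset K\subset\overline\D$ is \emph{admissible} if each loop is either contained in $K$ or disjoint from it. Its \emph{cells} are the components of $\D\setminus K$. A \emph{collar} is a set $U=\overline\D\setminus B$, where $B\subset\D$ is a closed Jordan domain. A \emph{collar map} is a homeomorphism $\phi:U\to U'$ between collars that is conformal off $\T$. It \emph{matches} $\omega$ with $\omega'$ if $h'=\phi\cdot h$ on $U'$ and $\CC'\cap U'=\phi(\CC\cap U)$.

Consider a random admissible set $K$ with a random mark $\xi$ in a standard Borel space. Let $\mathsf R_\omega$ be their conditional law given $\omega$, assumed to commute with M\"obius maps of $\D$. We call $(K,\xi)$ an \emph{intrinsic stopping set} if for each collar map $\phi$ there is a set of configurations of probability one on which the following holds:
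\begin{quote}
if $\phi$ matches $\omega$ with $\omega'$, then $(K,\xi)\mapsto(\phi(K),\xi)$ sends the restriction of $\mathsf R_\omega$ to $\{K\subset U\}$ to the restriction of $\mathsf R_{\omega'}$ to $\{K\subset U'\}$.
\end{quote}
So the rule may use the field, the loops and extra randomness, but it only sees a neighborhood of $K$ as an abstract quantum surface. An \emph{intrinsic exploration} is an increasing family $(K_t)_{t\ge0}$ of random admissible sets such that:
\begin{itemize}
\item[(E1)] each $K_t$ is an intrinsic stopping set, with $\phi$ transporting the whole history $(K_s)_{s\le t}$;
\item[(E2)] $K_0=\T$, $K_t=\bigcap_{s>t}K_s$, and every loop is contained in some $K_t$;
\item[(E3)] for all $t>0$, $K_t$ is the union of $K_{t-}:=\overline{\bigcup_{s<t}K_s}$ and at most one loop.
\end{itemize}
We assume neither a Markov property nor scale invariance. The growth may take place at many points at once, and what happens in one cell may depend on what was found in the others.

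\subsubsection{The exploration tree}
For a point $z$ inside a loop, the cells $O_t^z\ni z$ of $K_t$, up to the time $T_z$ at which this loop is discovered, form a \emph{branch}. The cell \emph{splits} at time $t$ if $\bigcap_{s<t}O^z_s$ contains several cells of $K_t$, called its offspring.

\begin{theorem}[Every intrinsic exploration gives the same tree]\label{main}
The following holds for every intrinsic exploration.
\begin{enumerate}[(i)]
\item Along each branch, the boundary length has a c\`adl\`ag version. It jumps up by $y$ exactly when a loop of length $y$ is discovered in the cell, and it jumps down exactly when the cell splits. A splitting cell has two offspring, whose lengths add up to its own.
\item Along each branch, $\alpha\eps^\alpha$ times the number of downward jumps larger than $\eps$ converges as $\eps\to0$ to a continuous clock, and the length is constant wherever the clock is. With this clock, the tree of boundary lengths has the law of $\CT$.
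\item Given this tree, the loops are independent quantum disks with lengths given by its upward jumps.
\end{enumerate}
\end{theorem}

We check in Section~\ref{S.ex} that the CPI exploration is intrinsic, so that Theorem~\ref{main} contains \cite[Theorem 1.1]{MSW}. Two new cases are the exploration of the loops hit by a reflected Brownian motion, and the exploration of the loops in the order of their LQG distance to the boundary.

\subsubsection{The strong Markov property}
The next statement involves no growth process at all.

\begin{theorem}[Intrinsic stopping sets leave quantum disks]\label{markov}
The cells of an intrinsic stopping set $(K,\xi)$ have well-defined boundary lengths and can be ranked by them. Given $\xi$ and these lengths, the cells are independent quantum disks, each decorated by an independent $\CLE_\kappa$.
\end{theorem}

\subsection{Remarks and outlook}
\begin{enumerate}
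\item Hypotheses of this kind are needed. A rule that looks at the areas of the cells can violate Theorem~\ref{markov}. The CPI exploration observed only at integer times satisfies (E1) and (E2), but not Theorem~\ref{main}.
\item We prove Theorem~\ref{markov} by differentiating along flows of collar maps. This gives linear identities for the field in a cell, from which the unknown shape of the cell drops out because $c+1+6Q^2=26$. The idea of proving a cutting theorem in this way, with the $26$ coming from a Jacobian and with such identities characterizing the boundary field, is due to Baverez and Jego \cite{BJ}. They applied it to an SLE loop independent of the field. Here the set depends on the field and its law is unknown. Our Lemma~\ref{bubble} adapts the discrete explorations of Sheffield and Werner \cite[Section 4]{SW}.
\item The proof of Theorem~\ref{main} uses \cite{MSW}, through Theorem~\ref{lengths} and in Section~\ref{S.split}, so it is not a new proof for the CPI. We do not treat $\kappa=4$ or the non-simple ensembles.
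\end{enumerate}

\section{Background}

\subsection{Liouville fields and boundary length}
Let $\LF_\beta$ be the infinite measure on fields
\begin{equation}\label{dec}
h=h^0+\gamma\log(1/|z|)+\hh,\qquad \hh(z)=\hh_0+2\re\sum_{j\ge1}\hh_jz^j,
\end{equation}
with the following independent ingredients: $h^0$ is a Dirichlet GFF in $\D$, $\hh_j$ is complex Gaussian with mean $\beta/(2j)$ and variance $1/j$, and $\hh_0$ has density $e^{(\gamma+\beta/2-Q)x}$. We put $\hh_{-j}=\overline{\hh_j}$ and $\hh^\circ=\hh-\hh_0$. Only $\beta=0$ and $\beta=\beta_*:=\gamma-4/\gamma$ will occur.

The boundary length $L(h)=L(\hh)$ is the mass of the multiplicative chaos $e^{\gamma\hh/2}d\theta$ on $\T$. Under $\LF_\beta$, it is independent of $h-\frac2\gamma\log L(h)$, whose law we call $\LF^1_\beta$. Under $\LF_\beta^1$, the field $\hh^\circ$ has its Gaussian law weighted by $L(\hh^\circ)^{\alpha-1-\beta/\gamma}$. This weight is in $L^p$ for some $p>1$, because $L(\hh^\circ)$ has moments of all orders in $(-\infty,\alpha)$.

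The mean area under $P_x$ is a finite multiple of $x^2$. Let $\p^\bullet$ be the probability measure obtained by weighting $\p$ by the total area. Under $\p^\bullet$, the field $h$ has law $\LF_0^1$ \cite[Theorem 3.4]{ARS}.

The harmonic part $\hh$ is read off from the Fourier coefficients of $h$ on circles tending to $\T$. If $\psi$ is a collar map independent of $h^0$, these coefficients tend to $0$ for $h^0\circ\psi^{-1}$. So the harmonic part of $\psi\cdot h$ is the harmonic function $\hh^\psi$ in $\D$ such that $\hh^\psi-\psi\cdot\hh$ tends to $0$ at $\T$. Our maps $\psi$ will be correlated with $\hh$, so we need the following fact.

\begin{lemma}\label{Linv}
One can define $L$ so that, for $\LF_\beta$-almost every $\hh$, we have $L(\hh^\psi)=L(\hh)$ for all collar maps $\psi$ simultaneously.
\end{lemma}
\begin{proof}
The quantity
\[
I(\eps)=\frac{2}{\log(1/\eps)}\int_{|z|<1-\eps}(1-|z|^2)^{\gamma^2/4-1}e^{\gamma\hh(z)/2}d^2z
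\]
is an average of the usual approximations of $L(\hh)$, so it converges to $L(\hh)$ in $L^1$ for fixed $\hh_0$. Choose $\eps_k\le e^{-k}$ so that $I(k\eps_k)$ and $I(\eps_k/k)$ converge almost surely, and set $L=\limsup I(\eps_k)$. Since $\gamma Q/2=1+\gamma^2/4$, the change of variables by $\psi$ preserves the integrand up to a factor tending to $1$ at $\T$. It changes $\eps$ by a bounded factor only.
\end{proof}

\subsection{Loop-soups and bubbles}
Let $\Lambda(K,B)$ be the mass, for the measure of \cite{LW}, of the Brownian loops in $\D$ that meet both $K$ and $B$. For a collar map $\phi:\overline\D\setminus B\to\overline\D\setminus B'$ and a compact set $K$ in its domain, let
\[
\Lambda_\phi(K)=\Lambda(K,B)-\Lambda(\phi(K),B').
\]
By conformal invariance, this is unchanged when the collar is shrunk, and it is additive under composition.

Let $\bub$ be the $\SLE_\kappa$ bubble measure in $\D$ rooted at $1$. It lives on closed Jordan domains $b$ with $b\cap\T=\{1\}$, and we normalize it by $\bub(0\in b)=1$. A \emph{cap} in a simply connected domain, seen from $z$, is the part separated from $z$ by a hyperbolic geodesic. Its \emph{size} is the harmonic measure from $z$ of its boundary arc.

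\begin{theo}[\cite{SW}; for (iii), {\cite[Section 6]{Zhan}}]\label{cle}\
\begin{enumerate}[(i)]
\item The $\CLE_\kappa$ loops are the filled outermost clusters of a Brownian loop-soup of intensity $c/2$. They are disjoint, and finitely many exceed any given diameter. If one removes a deterministic set attached to $\T$ and the loops that meet it, the remaining domains contain independent CLEs.
\item The law of the loop around $0$, conditioned to meet the cap of size $\eps$ centered at $1$, converges in the Hausdorff sense to $\bub(\,\cdot\mid0\in b)$ as $\eps\to0$.
\item If $\psi:U\to U'$ is a collar map fixing $1$, or a M\"obius map fixing $1$, then it sends $e^{c\Lambda_\psi(b)/2}\one_{b\subset U}\bub$ to $|\psi'(1)|^{2\alpha-1}\one_{b\subset U'}\bub$.
\end{enumerate}
\end{theo}

\subsection{Lengths of bubbles and of loops}
Define
\[
\nu^\dagger_x(dy)=u\,x^{2\alpha-1}\frac{y^2\,dy}{(y(x+y))^{\alpha+1}},\qquad
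\nu^+_x(dy)=u\,x^{2\alpha-1}\frac{(x+y)^2\,dy}{(y(x+y))^{\alpha+1}} .
\]
The total mass of $\nu_x^\dagger$ is $|\Upsilon(2)|$.

\begin{theo}[\cite{Wu}]\label{zip}
Sample independently $b$ from $\bub$ and a field from $\LF_{\beta_*}$ conditioned on $L=x$. Let $S$ be the surface inside $b$ and $y$ its boundary length. Then $\D\setminus b$ has boundary length $x+y$. On $\{0\in b\}$, the law of $y$ is $\nu_x^\dagger/|\Upsilon(2)|$. On $\{0\notin b\}$, the law of $(y,S)$ is $\nu_x^+(dy)P_y(dS)/|\Upsilon(2)|$.
\end{theo}

This is the case $\rho=0$ of the welding theorem of \cite{Wu}: the bubble glues a disk of length $y$ to an arc of a disk of length $x+y$, with weight $(y(x+y))^{-\alpha-1}$. The insertion at $0$ is a point sampled from the area measure of the glued surface, and it produces the factor $y^2$ or $(x+y)^2$.

\begin{theo}[\cite{MSW,BBCK,CCM}, see {\cite[Section 4]{ACSW}}]\label{lengths}
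Under $P_x$, the loop lengths $(\ell_i)$ are distributed as the jumps of a spectrally positive $(\alpha+\frac12)$-stable process up to its hitting time $\tau$ of $-x$, under its law weighted by $1/\tau$. Given their lengths, the loops are independent quantum disks.
\end{theo}

Let $g$ take values in $[1/2,1]$ and equal $1$ outside a compact subset of $(0,\infty)$. For the unweighted stable process, the mean of $\prod g(\ell_i)$ is $e^{-\lambda x}$ for some $\lambda=\lambda(g)\ge0$, by the strong Markov property. The cyclic lemma and Mecke's formula then give (see also \cite[Section 5]{ACSW})
\begin{equation}\label{palmloop}
P_x\Big[\sum_i\chi(\ell_i)\prod_{j\ne i}g(\ell_j)\Big]=\frac u\pi\int_0^\infty\frac{(x/y)^{\alpha+3/2}}{x+y}e^{-\lambda(x+y)}\chi(y)\,dy .
\end{equation}
In particular, for $\alpha+\frac12<\re q<\alpha+\frac32$,
\begin{equation}\label{mq}
P_x\Big[\sum_i\ell_i^q\Big]=m(q)x^q,\qquad m(q)=-u/\cos(\pi(q-\alpha)).
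\end{equation}
The constant is fixed by $m(2)=1$, which says that the loops carry all the area.

\section{The Markov property for intrinsic stopping sets}\label{S.markov}

We first average over the CLE, which leaves a random domain with an explicit covariance rule. We then show that this rule determines the law of the field in the domain. Until Section~\ref{S.all} we work under $\p^\bullet$, and we use invariance only for maps between collars that avoid $0$. The results therefore also apply to rules that know which cell contains the origin.

\subsection{Averaging over the loops}
Say that a marked admissible set is \emph{local for the loops} if, for each collar $V$, its conditional law on $\{K\subset V\}$ given $\omega$ depends only on $h$ and $\CC\cap V$. Intrinsic stopping sets have this property (take $\phi=\mathrm{id}$).

\begin{lemma}\label{anneal}
\begin{enumerate}[(i)]
\item Suppose that $(K,\xi)$ is local for the loops, and let $O$ be the cell containing a given point, if there is one. Given $h$, $K$, $\xi$ and $\CC\setminus O$, the loops in $O$ form a CLE.
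\item Suppose that $(K,\xi)$ is intrinsic, and let $\kk_h$ be the conditional law given $h$ of $(\widehat K,\xi)$, where $\widehat K$ is the complement of the cell of $0$. Let $\phi:U\to U'$ be a map between collars that avoid $0$. For $h,h'$ outside a null set with $h'=\phi\cdot h$ on $U'$, the map $\phi$ sends $e^{c\Lambda_\phi(\widehat K)/2}\one_{\widehat K\subset U}\kk_h$ to $\one_{\widehat K\subset U'}\kk_{h'}$. This remains true jointly with a history transported by $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We take the point to be $0$. For a collar $V$, let $V^*$ be the complement of the component of $0$ that remains after removing the closure of the union of $V$ and the loops meeting it. Exhaust $O$ by closed dyadic polygons, chosen as a function of $O$, and let $V_n(K)$ be their complements. Local finiteness gives $V_n(K)^*\downarrow\widehat K$. On $\{V_n(K)=V\}$, the conditional law of $(K,\xi)$ does not involve the loops outside $V^*$, and these form a CLE. Letting $n\to\infty$ gives (i).

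For (ii), write $U=\overline\D\setminus B$ and let $\overline V\subset U$. Build the CLE from the loop-soup, and define $V_U^*$ like $V^*$ but from the Brownian loops that stay in $U$. Then $V^*\subset U$ if and only if $V_U^*\subset U$ and no Brownian loop meets both $V^*_U$ and $B$. In that case $V^*=V^*_U$, and the two soups give the same carpet in this set. So the law of $(V^*,\CC\cap V^*)$ on $\{V^*\subset U\}$, weighted by $e^{c\Lambda(V^*,B)/2}$, is determined by the soup in $U$. Hence $\phi$ sends it to the corresponding measure for $\phi(V)$ and $U'$. The rule is intrinsic, so this identity persists when we also sample $(K,\xi)$ on $\{K\subset V\}$. Restrict it to $\{V_n(K)=V\}$ and to $V^*$ lying in a fixed smaller collar, where the weights are bounded. Then sum over $V$ and let $n\to\infty$.
\end{proof}

\subsection{The field in the cell of the origin}
We describe a simply connected domain $O\ni0$ with a marked prime end by the conformal map $f:\D\to O$ that fixes $0$ and sends $1$ to this prime end. Let $K=\overline\D\setminus O$, and let $\phi$ be a map between collars that avoid $0$, with $K\subset U$. We define $f^\phi:\D\to\D\setminus\phi(K)$ by asking that $f^\phi(0)=0$ and that the collar map $\psi=(f^\phi)^{-1}\circ\phi\circ f$ fixes $1$. A kernel $\kk_h(df)$ \emph{has weight $a$} if, in the sense of Lemma~\ref{anneal}(ii),
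\begin{equation}\label{weight}
f\mapsto f^\phi\quad\text{sends}\quad |\psi'(1)|^a\,e^{c\Lambda_\phi(K)/2}\,\kk_h\quad\text{to}\quad\kk_{h'} .
\end{equation}

\begin{proposition}\label{key}
Let $(a,\beta)$ be $(1,0)$ or $(2\alpha-1,\beta_*)$. Sample $h$ from $\LF^1_0$, and then $f$ from a kernel of weight $a$ and of mass at most $1$. Then $\wt h=f^{-1}\cdot h$ has a boundary length $\wt L\in(0,\infty)$, and $\wt h-\frac2\gamma\log\wt L$ is independent of $\wt L$ with law $\LF_\beta^1$.
\end{proposition}

The proof uses two computations, which we postpone to the appendix. Let $\Res$ denote the residue at $0$, $Sf$ the Schwarzian derivative, and $\sT[H]=Q\partial^2H-(\partial H)^2$ with $\partial=\partial/\partial z$. The chain rule gives
\begin{equation}\label{chain}
\sT[f^{-1}\cdot H]=(f')^2\,\sT[H]\circ f+\tfrac{Q^2}2Sf .
\end{equation}
Let $v=\zeta z^{1-k}-\bar\zeta z^{1+k}$, with $\zeta\in\mathbf C$ and $k\ge1$. This vector field is tangent to $\T$, so its flow $\phi_t$ consists of collar maps for small $t$. We write $v^f=(v\circ f)/f'$.

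\begin{lemma}\label{dfield}
On $\{r<|z|<1\}$, the image of $\LF_0$ under $\phi_t$ has a density $R_t$ with respect to $\LF_0$, which depends only on $h$ modulo constants. In every $L^p$ of the Gaussian law, $(R_t-1)/t\to2\re\Res(v\sT[H_r])$, where $H_r$ is the conditional mean of $h$ in $r\D$ given $h$ outside $r\D$.
\end{lemma}

\begin{lemma}\label{dloop}
Uniformly over $O\supset r\D$, we have $\Lambda_{\phi_t}(K)/t\to\frac13\re\Res(v^fSf)$ as $t\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{key}]
\emph{Step 1: a reference measure, and moments.} Extend $\kk_h$ to fields of any length by ignoring additive constants, and let $M=\one_{1\le L(h)\le2}\LF_0(dh)\kk_h(df)$. It is enough to prove the statement under $M$. Indeed, this multiplies $\wt L$ by an independent factor whose Mellin transform has isolated zeros.

Let $M'$ be defined like $M$, but with $f$ the rotation by an angle chosen according to the chaos $e^{\beta h/2}d\theta$. This kernel has weight $1-\frac\beta2(Q-\frac\beta2)=a$. By Girsanov's theorem, the law of $\wt h$ under $M'$ is a multiple of $\one_{1\le L\le2}\LF_\beta$, so the statement holds for $M'$.

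Under both measures, the law of $h$ modulo constants has a density in some $L^p$, $p>1$, with respect to the Gaussian law. For $M'$ and $\beta=\beta_*$, this density is the product of a chaos with moments of all orders below $\alpha/(\alpha-1)^2$ and of $L(\hh^\circ)^{2\alpha-2}$. H\"older's inequality applies because $\alpha^2-1<\alpha$. The rest of Step 1 and Steps 2 and 3 apply to both measures.

By \eqref{weight} with $\phi=\mathrm{id}$, the set $K$ with its marked prime end is a local set of $h$ \cite[Lemma 3.9]{SS}. So $\wt h$ has a decomposition \eqref{dec} in which the Dirichlet GFF is independent of $f$ and of the harmonic part. From now on $\hh$ denotes this harmonic part. We claim that for small $\eps>0$,
\begin{equation}\label{mom}
M[e^{\eps\hh_0}|\hh_j|^p]<\infty\qquad(j\ne0,\ p\ge0).
\end{equation}
Write $\hh_j=(\hh,\rho_j)$, with $\rho_j$ smooth and supported in $\{1/4<|w|<1/2\}$. By the independence just noted, it suffices to prove \eqref{mom} for the variables $(\wt h,\rho_j)$. Suppose that $e^{-n-1}<|f'(0)|\le e^{-n}$. By Koebe's distortion theorem, the images of $\rho_j$ under $e^nf$ stay in a bounded set of test functions. Hence
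\[
|(\wt h,\rho_j)|\le N_n,\qquad(\wt h,\rho_0)\le h_\T+B_n+N_n-(Q-\gamma)n .
\]
Here $h_\T$ is the average of $h$ on $\T$, and $e^{h_\T}$ has all positive moments. Under the Gaussian law, $B_n$ is centered normal with variance $n$, and $N_n$ has Gaussian tails uniformly in $n$. Since $Q>\gamma$, H\"older's inequality and a sum over $n$ give \eqref{mom}. The same bounds show that the $\hh_j$, $j\neq0$, have all moments on $\{|f'(0)|\ge r\}$.

\emph{Step 2: differentiating along a fixed flow.} Let $f_t=f^{\phi_t}$, so that $f_t\circ\psi_t=\phi_t\circ f$. These maps depend smoothly on $t$ by the Ahlfors--Bers theorem, since $\psi_t$ has a quasiconformal extension whose dilatation is compactly supported and smooth in $t$. At $t=0$ we get $\dot f=f'(v^f-X)$, where $X=\dot\psi$ is tangent to $\T$ and vanishes at $1$. By reflection, $X$ is the unique Laurent polynomial with these properties that has the same terms of degree at most $0$ as $v^f$. If $X=iw\,x(\theta)$ on $\T$, then $\dot\hh=-x\,\partial_\theta\hh-Qx'$ in the sense of Fourier coefficients.

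Let $F$ be a smooth compactly supported function of finitely many coefficients of $f$ and $\hh$, vanishing for $|f'(0)|<8r$. On its support $O\supset2r\D$. By \eqref{weight},
\[
M[F(f_t,\hh^{\psi_t})]=M\big[F\,R_t\,|\psi_{-t}'(1)|^a\,e^{c\Lambda_{\phi_{-t}}(K)/2}\big].
\]
The right side is differentiable at $0$ by Lemmas~\ref{dfield} and~\ref{dloop}. The derivative of the left side is $M[\dot F]$: write the increment of $F$ as the integral of $\dot F$ along the flow, and apply the same identity to $\dot F$, which has all moments.

Put $\wt H=\hh+\gamma\log(1/|w|)$ and $\wt\sT=\sT[\wt H]$. Given $(f,\hh)$, the function $H_r$ is Gaussian with mean $f\cdot\wt H$. Its covariance is the difference $G_O-G_{r\D}$ of Green's functions, whose derivative $\partial_z\partial_{z'}$ on the diagonal is $-\frac1{12}S(f^{-1})$. Thus the conditional mean of $\sT[H_r]$ is $\sT[f\cdot\wt H]+\frac1{12}S(f^{-1})$. Using \eqref{chain}, Lemma~\ref{dloop} and $1+6Q^2+c=26$, we obtain
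\begin{equation}\label{ward0}
M[\dot F]=M\Big[F\,\Big(2\re\Res\big(v^f(\wt\sT-\tfrac{13}6Sf)\big)-aX'(1)\Big)\Big].
\end{equation}

We keep the coefficient of $\zeta$ on both sides, and call $D_kF$ the coefficient of $\zeta$ in $\dot F$. Let $v_k=z^{1-k}$, and write $v_k^f=\sum_{j=1}^kc_{kj}w^{1-j}+(v_k^f)_+$, where the last term is holomorphic and vanishes at $0$. The coefficient of $\zeta$ in $X$ is $\sum_jc_{kj}(w^{1-j}-w)$. Therefore $D_kf=f'Y_k$ with $Y_k=(v_k^f)_++w\sum_jc_{kj}$, and
\begin{equation}\label{ward1}
M[D_kF]=M\Big[F\,\Big(\Res\big(v_k^f(\wt\sT-\tfrac{13}6Sf)\big)+a\sum_jjc_{kj}\Big)\Big].
\end{equation}

\emph{Step 3: eliminating $f$.} Fix $n\ge1$. Let $q_k=(f')^2f^{k-2}$ and $d_k=\Res(w^{1-n}q_k)$. The $d_k$ are the Laurent coefficients of the image of the vector field $w^{1-n}$ under $f$, so
\begin{equation}\label{dk}
\sum_{k=1}^nd_kv_k^f=w^{1-n}-d_0w+O(w^2).
\end{equation}
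We will apply \eqref{ward1} to $d_kF$ and sum over $k$. This produces the extra term
\begin{equation}\label{trace}
\sum_{k=1}^nD_kd_k=-\tfrac{13}6\Res(w^{1-n}Sf)-d_0+n .
\end{equation}
To prove \eqref{trace}, note that $D_kq_k=Y_kq_k'+2Y_k'q_k$. The part $w\sum_jc_{kj}$ of $Y_k$ contributes $n\sum_{k,j}d_kc_{kj}$, which is $n$ by \eqref{dk}. For the other part, the terms with $k>n$ have no residue, so we may sum over all $k\ge1$. Summing a geometric series for small $w$ and removing the pole at $x=w$ gives
\[
E(w,x):=\sum_{k\ge1}q_k(w)(v_k^f)_+(x)=\Big[\frac{f'(w)^2}{f'(x)(f(x)-f(w))}-\frac1{x-w}\Big]+\Big[\frac{f'(w)^2}{f'(x)f(w)}-\frac1w\Big].
\]
We need $(\partial_w+2\partial_x)E$ at $x=w$. With $p_2=f''/f'$ and $p_3=f'''/f'$ evaluated at $w$, the first bracket is $-\frac32p_2+(\frac74p_2^2-\frac23p_3)(x-w)+O((x-w)^2)$. It contributes $-\frac{13}6p_3+\frac{13}4p_2^2=-\frac{13}6Sf$. The second bracket contributes $w^{-2}-q_0$. This proves \eqref{trace}.

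Since $\frac\gamma2(Q-\frac\gamma2)=1$, we have $\wt\sT=w^{-2}+O(w^{-1})$. So by \eqref{dk}, the first two terms of \eqref{trace} also appear on the right side of the summed identity, and they cancel. With $\CD_n=\sum_{k=1}^nd_kD_k$, what remains is
\begin{equation}\label{ward}
M[\CD_nF]=M\big[F\,(\sT_n+(a-1)n)\big],
\end{equation}
where
\begin{align*}
\CD_n\hh_j&=-(j+n)\hh_{j+n}+j\hh_j+Qn\one_{j=-n},\\
\sT_n&=\Res(w^{1-n}\wt\sT)=(Q(n-1)+\gamma)n\hh_n-\sum_{j=1}^{n-1}j(n-j)\hh_j\hh_{n-j}.
\end{align*}
Moreover $\CD_n\log|f'(0)|=-d_0/2$ is bounded over all univalent $f$. By \eqref{mom} we can thus remove the cutoffs in $\log|f'(0)|$ and in the $\hh_j$. So \eqref{ward} holds for $F=e^{s\hh_0}P$, where $\re s=\eps$ and $P$ is any polynomial in $(\hh_j)_{j\ne0}$.

\emph{Step 4: these identities determine the law.} Give $\hh_j$ the degree $|j|$. For the above $F$, \eqref{ward} and its complex conjugate read
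\[
s\,M[e^{s\hh_0}\hh_{\pm n}P]=M[e^{s\hh_0}P_\pm],
\]
where the polynomials $P_\pm$ have degree at most $n+\deg P$ and depend neither on $s$ nor on the kernel. Write one such equation for each non-constant monomial of degree at most $N$. This is a square linear system, whose matrix is $s$ times the identity minus a fixed matrix, and whose right side is a fixed vector times $M[e^{s\hh_0}]$. It is invertible for all but finitely many $s$. By continuity, for all $s\in\eps+i\R$ and all $P$,
\begin{equation}\label{same}
M[e^{s\hh_0}P]\,M'[e^{s\hh_0}]=M'[e^{s\hh_0}P]\,M[e^{s\hh_0}].
\end{equation}
Under $e^{\eps\hh_0}M'$, each $\hh_j$ with $j\ne0$ has Gaussian tails. Taking $s=\eps$, we see that the laws of $\hh^\circ$ under $e^{\eps\hh_0}M$ and $e^{\eps\hh_0}M'$ are proportional. In particular $\wt L=e^{\gamma\hh_0/2}L(\hh^\circ)\in(0,\infty)$. For general $s$, the two sides of \eqref{same} are the moments of complex measures with bounded densities with respect to this law. So \eqref{same} extends to all integrable functions $P$ of $\hh^\circ$.

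Take $P=L(\hh^\circ)^{2s/\gamma}G(\hh^\circ)$, with $G$ bounded and centered under $\LF_\beta^1$. The right side of \eqref{same} vanishes, and the analytic function $M'[e^{s\hh_0}]$ has isolated zeros. Hence $M[\wt L^{2s/\gamma}G]=0$ on the whole line, and Fourier inversion concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{markov}}\label{S.all}
Mark the cell of the origin with a prime end chosen from harmonic measure. Since $\psi$ sends $|\psi'|d\theta$ to $d\theta$, Lemma~\ref{anneal}(ii) shows that the resulting kernel has weight $1$, even after multiplying it by a $[0,1]$-valued function of $\xi$. By Proposition~\ref{key} and Lemma~\ref{anneal}(i), under $\p^\bullet$ and given $\xi$ and its length, this cell is an area-weighted quantum disk with an independent CLE.

Choosing the cell of the origin under $\p^\bullet$ amounts to summing over the cells under $\p$, with their areas as weights. Dividing test functions by the area, we get
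\begin{equation}\label{onecell}
\E\sum_OF(\xi,S_O)=\E\sum_O\int F(\xi,S)\,P_{L(O)}(dS),
\end{equation}
where $S_O$ is the surface in the cell $O$, $L(O)$ is its length, and all disks carry their CLE. Taking for $F$ the area gives $\E\sum L(O)^2\le1$, so the cells can be ranked. We break ties at random.

By Lemma~\ref{Linv}, collar maps preserve all these lengths. Therefore the complement of the $k$th cell is itself an intrinsic stopping set, which we may mark by $\xi$, by all the lengths, and by the decorated surfaces in the other cells. Applying \eqref{onecell} to it shows that the $k$th cell is a decorated quantum disk given all of these. As $k$ is arbitrary, the theorem follows. \qed

\section{How the loops are discovered}\label{S.loops}

We now fix an intrinsic exploration and work under $\p^\bullet$. We show that the loops appear as SLE bubbles, and deduce the law of their lengths from Proposition~\ref{key} with $a=2\alpha-1$.

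\subsection{Filtrations}
An \emph{observable of $K_t$} is a function of $\omega$ and $(K_s)_{s\le t}$ that is invariant under M\"obius maps and under matching collar maps with $K_t\subset U$, in the almost sure sense used for marks. An \emph{observable of the outside of a cell $O$} may also depend on $O$, and its invariance is required only when $\overline\D\setminus O\subset U$.

Write $O_t=O_t^0$ and $T=T_0$. Let $\CG$ be the filtration of the observables of $K_t$. Let $\CG^\bullet\supset\CG$ be the filtration of the observables of the outside of $O_t$, with everything revealed at time $T$. Let $\CF^z$ be generated by $h$, the history, and the observables of the outside of $O^z_t$. We make all filtrations complete and right-continuous. Round a $\CG$-stopping time $\tau$ up to dyadic values and use (E2): this shows that $K_\tau$, marked by any $\CG_\tau$-measurable variable, is intrinsic. In the same way, Section~\ref{S.markov} applies to $O_\tau$ at $\CG^\bullet$-stopping times $\tau<T$.

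Let $L_t$ be the length of $O_t$, and $y_T$ the length of the loop around $0$. By \eqref{mq}, for $0\le\re q\le1/2$,
\begin{equation}\label{mart}
\E^\bullet[y_T^q\mid\CG^\bullet_t]=m(2+q)L_t^q\one_{t<T}+y_T^q\one_{t\ge T}.
\end{equation}
For $q=1/2$ this is a positive martingale. So $L$ has a c\`adl\`ag version on $[0,T)$, with positive left limits on $(0,T]$. We use this version. It equals the actual length at every stopping time before $T$.

\subsection{The loops appear as bubbles}
Let $O^z_{t-}$ be the component of $\D\setminus K_{t-}$ containing $z$.

\begin{lemma}\label{bubble}
Fix $z\in\D$, and let $\ell$ be the loop around $z$. There is a conformal map $f:\D\to O^z_{T_z-}$ with $f(0)=z$ such that the interior of $\ell$ is the image of the interior of a bubble $b$. This bubble has law $\bub(\,\cdot\mid0\in b)$ and is independent of $(f,\CF^z_{T_z-})$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. Let $t_0=0$, and let $t_{j+1}$ be the first time at which $K_t$ leaves the $\delta/2$-neighborhood of $K_{t_j}$. There are finitely many such times. Let $V_j$ be the open neighborhood of $K_{t_j}$ with an independent uniform radius in $[\delta,2\delta]$. Almost surely, every loop that meets $\overline V_j$ meets $V_j$. Let $E_j$ be the union of $\overline V_0,\dots,\overline V_j$ and of the loops that meet them. By (E3), $K_{t_{j+1}}\subset E_j$. So $E_j$, marked by the history and the observables up to time $t_{j+1}$, is local for the loops.

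We pass from $E_{j-1}$ to $E_j$ in small steps, starting from $E_{-1}=\T$. At each step, consider in the current domain of $z$ the caps of size at most $\delta$ whose geodesic lies in $V_j$. Choose one of at least half the maximal size, and remove it together with the loops that it meets. Stop if $\ell$ is found or if there is no such cap.

We claim that if $\ell$ meets $V_j$, then it is found after finitely many steps. Otherwise, the domains decrease in the Carath\'eodory sense to a domain $O_\infty$ containing the interior of $\ell$. As $V_j$ is connected and contains $\T$, it contains a point of $\partial O_\infty$. Take $w\in O_\infty$ very close to this point. In any simply connected domain $O$ in which $w$ is at a large hyperbolic distance $d$ from $z$, there is a cap of size comparable to $e^{-d}$ whose geodesic stays within a constant times $\mathrm{dist}(w,\partial O)$ of $w$ \cite[Corollary 4.18 and Theorem 4.20]{Pom}. So the procedure never runs out of caps, and their sizes are bounded below. The conformal radius from $z$ then tends to $0$, a contradiction.

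Let $f_\delta$ uniformize the domain just before the step at which $\ell$ is found, sending $0$ to $z$ and $1$ to the center of the cap. Given everything known before this step, $f_\delta^{-1}(\ell)$ has the conditioned law of Theorem~\ref{cle}(ii), with some $\eps\le\delta$. The index $j$ of this step satisfies $t_j<T_z$. Also $t_j\to T_z$ as $\delta\to0$, since $\ell$ is at positive distance from $K_s$ for $s<T_z$.

The domain $f_\delta(\D)$ is contained in $O^z_{t_j}$. It contains the component of $z$ that remains after removing the closed $2\delta$-neighborhood of $K_{T_z-}$ and the loops other than $\ell$ that meet it. By (E3), no loop in $O^z_{T_z-}$ other than $\ell$ touches $K_{T_z-}$. Local finiteness therefore shows that $f_\delta(\D)\to O^z_{T_z-}$ in the Carath\'eodory sense.

Take a subsequential limit in law $(f,b)$ of $(f_\delta,f_\delta^{-1}(\ell))$, jointly with $\omega$ and the exploration. Then $f$ maps the interior of $b$ onto that of $\ell$. The bubble $b$ has the stated law, independently of $f$ and of the events $A\cap\{s<T_z\}$ with $A\in\CF^z_s$, and these events generate $\CF^z_{T_z-}$. Finally, $f$ is determined by $\ell$ and $O^z_{T_z-}$, because $b\cap\T=\{1\}$.
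\end{proof}

Call $t\le T$ a \emph{discovery} if a loop whose interior lies in $O_{t-}$ is added at time $t$. By the lemma, it is the image of a bubble $b_t$ under a map $f_t:\D\to O_{t-}$ fixing $0$. For $\CF^0$-predictable $H\ge0$ and measurable $F,G\ge0$, we have
\begin{equation}\label{palm}
\E^\bullet\sum_{\text{discoveries }t}H_t\,G(h,f_t)\,F(b_t)=\E^\bullet[H_T\,G(h,f_T)]\int F\,d\bub .
\end{equation}
Indeed, restrict the left side to the loops that contain a rational point $z$. By Lemma~\ref{bubble} and the M\"obius covariance of $\bub$, it becomes the product of a measure $N_z$ on $(H,h,f)$ and of $\bub$ restricted to $\{f^{-1}(z)\in b\}$. The bubbles containing both $0$ and $f^{-1}(z)$ have positive mass, so $N_z=N_0$ on $\{z\in f(\D)\}$. Every loop contains a rational point, and \eqref{palm} follows.

\subsection{The lengths of the discovered loops}
Let $S_t$ and $y_t$ be the surface and the length of the loop found at a discovery $t$. Let $C$ be the $\CG^\bullet$-compensator of $\one_{T\le t}/|\Upsilon(2)|$.

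\begin{proposition}\label{rates}
The cell does not split at a discovery, and $L_t=L_{t-}+y_t$ at each discovery $t<T$. The $\CG^\bullet$-compensator of the points $(t,y_t,S_t)$ with $t<T$ is $dC_t\,\nu^+_{L_{t-}}(dy)P_y(dS)$. The compensator of the point $(T,y_T)$ is $dC_t\,\nu^\dagger_{L_{t-}}(dy)$.
\end{proposition}
\begin{proof}
Let $H$ be $\CG^\bullet$-predictable with values in $[0,1]$, and let $\kk_h(df)=\E^\bullet[H_T;f_T\in df\mid h]$. Enumerate the discoveries $t<T$ by stopping times, apply Lemma~\ref{anneal}(ii) to each of them with the mark $H_t$, and sum. By \eqref{palm}, the result is a covariance rule for $\kk_h\otimes\bub$, on the bubbles that lie in the domain of $\psi$. In this rule, $\Lambda_\phi(\overline\D\setminus O_t)=\Lambda_\phi(\overline\D\setminus O_{t-})+\Lambda_\psi(b_t)$. Comparing with Theorem~\ref{cle}(iii), we find that $\kk_h$ has weight $2\alpha-1$.

Proposition~\ref{key} now describes the field $f_T^{-1}\cdot h$ given $\CG^\bullet_{T-}$ and its length. Let $\wt L_t$ be the length of $f_t^{-1}\cdot h$. By \eqref{palm} and Theorem~\ref{zip}, we have $L_t=\wt L_t+y_t$ at discoveries $t<T$, and
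\begin{equation}\label{palm2}
\E^\bullet\sum_{t<T}H_tF(\wt L_t,y_t,S_t)=\frac1{|\Upsilon(2)|}\E^\bullet\Big[H_T\int F(\wt L_T,y,S)\,\nu^+_{\wt L_T}(dy)P_y(dS)\Big].
\end{equation}
The analogous formula with $\nu^\dagger$ holds for $(\wt L_T,y_T)$.

It remains to identify $\wt L_T$ with $L_{T-}$. Let $\sigma_0=0$, and let $\sigma_1<\sigma_2<\cdots$ be the times at which $\log L$ jumps by more than $\eps$ in absolute value. The interval $(\sigma_k,\sigma_{k+1}]$ contains at most one discovery $t<T$ with $|\log((\wt L_t+y_t)/L_{t-})|>\eps$. On the other hand, $\nu_x^+$ has infinite mass near $0$. So by \eqref{palm2}, the mean number of these discoveries is infinite as soon as
\[
\p^\bullet\big[T\in(\sigma_k,\sigma_{k+1}],\ |\log(\wt L_T/L_{T-})|>\eps\big]>0.
\]
Hence $\wt L_T=L_{T-}$. By \eqref{palm2}, the same holds at all discoveries, and the compensators are as stated.

Similarly, the predictable event that $\bigcap_{s<t}O_s\setminus O_{t-}$ has Lebesgue measure more than $\eps$ occurs at most $\pi/\eps$ times. As $\bub$ is infinite, \eqref{palm} shows that it occurs at no discovery. A bubble does not disconnect $\D$, so there is no splitting at a discovery.
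\end{proof}

\section{The fragmentation tree}

We now know how the branch of the origin ends. Together with \eqref{mart}, this determines its whole length process. We then describe the splittings, and finally assemble the branches.

\subsection{The branch of the origin}

\begin{proposition}\label{spine}
The process $C$ is continuous, and $L$ is constant wherever $C$ is. When parameterized by $C$, the process $\log L$, killed at $T$, is a L\'evy process for the time-changed filtration, with Laplace exponent $\Upsilon(2+\cdot)$.
\end{proposition}
\begin{proof}
Let $q\in i\R$. A Beta integral gives $\int y^q\nu^\dagger_x(dy)=-m(2+q)\Upsilon(2+q)x^q$. So by \eqref{mart} and Proposition~\ref{rates},
\[
L_t^q\one_{t<T}-\Upsilon(2+q)\int_0^tL_{s-}^q\,dC_s
\]
is a martingale. Taking the conditional mean of its jump at a predictable time gives $|\Upsilon(2+q)|\,\Delta C\le2$. By Stirling's formula $|\Upsilon(2+q)|$ grows like $|q|^\alpha$, so $C$ is continuous. Then $L_t^q\one_{t<T}\exp(-\Upsilon(2+q)C_t)$ is a local martingale, which is bounded as long as $C$ is. Optional stopping at the inverse of $C$ identifies the time-changed process. Between a rational time and the next increase of $C$, the process $L^q_t\one_{t<T}$ is a martingale in the closed unit disk started on the unit circle. So it is constant there.
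\end{proof}

By \eqref{Psi}, $L$ jumps by a factor $x$ at rate $x^2\Pi(dx)\,dC$. In particular $C$ can be recovered by counting small jumps. For $x>1$, this rate is exactly the rate $\nu^+dC$ of discoveries. So every upward jump is a discovery.

\subsection{Splittings are binary and conserve length}\label{S.split}
Take $g$ as in \eqref{palmloop}, and let $\Phi(x)=P_x[\prod g(\ell_i)]$. For $t<T$, let $W_t$ be the product of $g$ over the lengths of the loops outside $O_t$. Let $W_T$ be the product over all loops except the one around $0$. The process $W$ has finitely many jumps, which occur at discoveries or at splittings. For a test function $\chi\ge0$ on $(0,\infty)$, the Markov property and \eqref{palmloop} give, on $\{t<T\}$,
\[
\E^\bullet[\chi(y_T)W_T\mid\CG^\bullet_t]=W_t\,k(L_t),\qquad k(x)=\frac u\pi\int\frac{(x/y)^{\alpha-1/2}}{x+y}e^{-\lambda(x+y)}\chi(y)\,dy .
\]
The drift of this martingale is zero, and we know all of its terms but one. The drift of $k(L_t)\one_{t<T}$ is given by Proposition~\ref{spine}. The effect of the jumps of $W$ at discoveries is given by Proposition~\ref{rates}. At time $T$, the cell that remains next to the loop contributes the factor $\Phi(L_{T-}+y_T)$ on average, by Theorem~\ref{markov}. It follows that the compensator of
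\begin{equation}\label{sumsplit}
\sum_{\text{splittings }t}(1-W_t/W_{t-})\,k(L_t)
\end{equation}
is $R(L_{t-})\,dC_t$, for a continuous function $R$ that does not depend on the exploration.

We evaluate $R$ on the CPI exploration. By \cite{MSW}, its area-weighted branch has the same Markov property and the same rates, so the same computation applies to it. Each of its splittings cuts off one quantum disk, of length $L_{t-}-L_t$. Hence
\[
R(l)=\int_0^1\big(1-\Phi(l(1-x))\big)\,k(lx)\,x^2\Pi(dx).
\]
A measure is determined by its Stieltjes transform. So, letting $\chi$ vary in a countable dense set, we see that this formula for the compensator of \eqref{sumsplit} holds for every measurable $k\ge0$.

Now let $g$ vary. Every cell contains loops, so splittings occur only at downward jumps of $L$. These jumps have rate $x^2\Pi(dx)\,dC$. Thus at such a jump, given the past and $L_t$, the lengths of the loops that are cut off have the law of the loop lengths under $P_{L_{t-}-L_t}$. In particular, at least one cell is cut off.

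Let $x_1,x_2,\dots$ be the lengths of the cells that are cut off. The splitting times form a countable optional set, so they are exhausted by stopping times. At these times, apply Theorem~\ref{markov} to the complement of the offspring of one parent. It shows that the cells that are cut off are quantum disks, given the past and the lengths. By \eqref{mq}, the conditional mean of $\sum x_i^q$ is then $(L_{t-}-L_t)^q$ for all $q$ in an interval. So the conditional intensity of $(x_i)$ is the unit mass at $L_{t-}-L_t$, and exactly one cell is cut off.

We have proved Theorem~\ref{main}(i) for the branch of the origin. Since every loop has positive area, it holds for all branches.

\subsection{Proof of Theorem~\ref{main}}
Take a $\CG$-stopping time $\tau$ and a cell of $K_\tau$ chosen by an observable rule. Follow each branch through this cell until it ends or jumps by a factor at most $1/2$. By part (i), two such pieces of branches cannot diverge. Their union is therefore a single family of cells $(O^e_t)_{\tau\le t<\tau'}$, which we call a \emph{line} $e$. Let $L^e$ be its length, $C^e$ its clock started at $\tau$, and $\CG^e\supset\CG$ the filtration of the observables of the outside of $O^e_t$.

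For a $\CG^e$-stopping time $\sigma\ge\tau$ and a $\CG^e_\sigma$-measurable $\xi\ge0$, Theorem~\ref{markov} gives
\[
\E[\xi;\ \sigma<\tau']=\E^\bullet[\xi\,L_\sigma^{-2};\ \sigma<\tau',\ 0\in O^e_\sigma].
\]
On the right side, the L\'evy process of Proposition~\ref{spine} is also killed at its first jump by a factor at most $1/2$. By \eqref{Psi} its exponent becomes $\Psi(2+\cdot)$, and the weight $L^{-2}$ turns this into $\Psi$. Since $\Psi(0)=0$, no mass is lost. So under $\p$, the clock $C^e$ runs to infinity, and $\log(L^e/L^e_\tau)$ parameterized by $C^e$ is a copy of $Z$. Its jump measure has $\CG^e$-compensator $dC^e\,\one_{x>1/2}\Pi(dx)$, with each upward jump marked by a surface that has law $P_1$ after rescaling. The jump measure and $C^e$ are $\CG$-adapted, so this is also the $\CG$-compensator.

Start one line from $\D$ at time $0$. Recursively, for each line and all $i,j\ge1$, start a line from the smaller offspring at its $i$th downward jump of relative size in $[2^{-j-1},2^{-j})$. Each branch has finitely many jumps by a factor at most $1/2$, so these countably many lines cover all branches.

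Two distinct lines $e,e'$ never jump together. Otherwise, by (E3), one of them, say $e'$, splits at that time $t$. Take a rational $s<t$ at which both lines exist, and two loops that are separated by this splitting. They can be named by their ranks among the loops in $O^{e'}_s$, which lies outside $O^e_s$. Their hyperbolic distance within their common cell is then a non-decreasing $\CG^e$-adapted process. It tends to infinity as time increases to $t$, because the two loops lie in different components of $\D\setminus K_{t-}$. So $t$ is one of countably many $\CG^e$-predictable times. But $e$ does not jump at predictable times, since its compensator is continuous.

The marked jump measures of all the lines thus have continuous compensators in the common filtration $\CG$, and no common jump times. By the time-change theorem for point processes \cite[Theorem 25.24]{Kal}, they become independent Poisson point processes when each is parameterized by its own clock. Since $Z$ is a function of its jumps, the lines are driven by independent copies of $Z$, and the rescaled loops are independent of them and of each other, with law $P_1$. Parameterizing each line by $\int(L^e)^\alpha dC^e$ gives the construction of $\CT$. By the law of large numbers for small jumps, this is the clock in (ii). This proves (ii) and (iii). \qed

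\section{Examples of intrinsic explorations}\label{S.ex}

\subsection{Brownian motion}
Run a Brownian motion reflected on $\T$, from a point sampled from the boundary length measure. Let $K_s$ be the union of $\T$, of the trace up to time $s$ and of the loops that it meets. Local finiteness and recurrence give (E2). A loop that is first met at time $s$ contains the position at time $s$, which gives (E3). The law of the unparameterized path up to its exit from a collar is invariant under collar maps. So (E1) holds once we reparameterize by the quantum area of $K_s$. This does not affect (E3), because the path is inside a loop at almost every time, so that $K_s$ is constant whenever its area is.

\subsection{Metric neighborhoods of the boundary}
Let $D_h$ be the LQG metric \cite{GM}, extended continuously to $\overline\D$ \cite{HM}. Let $K_t$ be the union of $\{D_h(\cdot,\T)\le t\}$ and of the loops that meet this set. Then (E2) is clear, and (E1) follows from the locality and the conformal covariance of $D_h$.

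For (E3), we need two given loops $\ell,\ell'$ to be almost surely at different distances from $\T$. In case of a tie, a geodesic from $\T$ to $\ell'$ avoids some neighborhood of $\ell$. Let $\rho\ge0$ be a bump function supported in this neighborhood and positive on $\ell$, taken from a countable family. For the fields $h+s\rho$, the distance to $\ell$ is strictly increasing in $s$, while the distance to $\ell'$ among paths avoiding the neighborhood is constant. So such a tie occurs for at most one $s$, and it has probability zero by the Cameron--Martin theorem.

\subsection{Percolation interfaces}
Grow all the branches of the CPI tree of \cite{MSW} at unit quantum speed. This gives (E2), and also (E3) since $\CT$ has no simultaneous jumps. The speed can be read off from the boundary lengths. So for (E1), it suffices to consider unparameterized branches.

A branch is an $\SLE_{\kappa'}(\kappa'-6)$ with $\kappa'=16/\kappa$. Stop it when it leaves a neighborhood $V_0$ of its starting point. By the loop-trunk decomposition \cite[Section 2.3]{MSW}, the outer boundary of the loops that it has met is an $\SLE_\kappa(\rho)$, $\rho=3\kappa/2-6$, between the force point and the tip. Given these two curves, the loops in their hull have a conformally invariant law, and the others form a CLE.

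Let $\psi$ be a conformal map, preserving $\T$, from a half-disk $N\supset\overline V_0$ into $\overline\D$. By the restriction formulas of \cite{Dub,WW}, $\psi$ preserves the laws of the two curves in $N$, after they are weighted by their factors $e^{c\Lambda_\psi/2}$ and respectively by
\[
J^{(6-\kappa')/(2\kappa')}\quad\text{and}\quad J^{-(\rho+2)(\rho+6-\kappa)/(4\kappa)},\qquad J=\frac{\wt\psi'(x_1)\wt\psi'(x_2)(x_1-x_2)^2}{(\wt\psi(x_1)-\wt\psi(x_2))^2}.
\]
Here $\wt\psi$ is the map induced by $\psi$ after uniformizing the complement of the branch, and $x_1,x_2$ are the images of the tip and of the force point. The two exponents are $\pm(3\kappa-8)/16$, so $J$ cancels.

Next reveal the loops that meet a larger neighborhood $V$, and use the loop-soup argument of Lemma~\ref{anneal}. On $\{V^*\subset N\}$, the joint law of the stopped branch and of $\CC\cap V^*$ is then preserved by $\psi$, up to a weight that depends only on $V^*$. Hence $\psi$ preserves the conditional law of the stopped branch given the carpet. Letting $V_0$ vary, this holds up to the first time at which the branch or one of its loops leaves $N$.

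For a collar map on $U=\overline\D\setminus B$, we iterate this along the branch that aims at $B$, using the Markov property and the target invariance of the CPI. While the branch and its loops stay in a compact subset of $U$, the half-disks can be taken of a fixed size in the uniformized cell, so finitely many steps suffice. The other branches live in cells contained in $U$, where conformal invariance applies. This proves (E1).

\appendix
\section{Proof of Lemmas \ref{dfield} and \ref{dloop}}

\begin{proof}[Proof of Lemma~\ref{dfield}]
Let $G(z,z')=-\log|(z-z')(1-z\bar z')|$. Let $\rho$ be smooth and compactly supported in the annulus, with integral $Q-\gamma$. The measure $e^{(h,\rho)}\LF_0$ is invariant under adding constants to $h$. Modulo constants, it is a multiple $A_0$ of the Gaussian law with covariance $G$ and mean $H=\gamma\log(1/|z|)+G\rho$. The same holds for the image of $\LF_0$ under $\phi_t$, with a mass $A_t$ and with a mean and a covariance that differ from the previous ones by smooth functions on the closed annulus. These functions depend smoothly on $t$. Modulo constants, the Cameron--Martin space is the Sobolev space $H^1$ of the annulus, on which smooth kernels are of trace class. So the formula for the density of equivalent Gaussian measures shows that $R_t$ exists and is differentiable at $0$ in every $L^p$.

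By uniqueness of Laplace transforms, $\dot R$ is determined by its means under these Gaussian laws as $\rho$ varies. These means are
\[
\partial_t\log A_t\big|_{t=0}=-\re\int(2v\,\partial H+Qv')\rho .
\]
Since $\partial\bar\partial H=-\frac\pi2\rho$ away from $0$, we have $\bar\partial\sT[H]=-\frac\pi2(Q\partial\rho-2\rho\,\partial H)$. By Stokes' formula, the previous display equals
\[
2\re\Res(v\sT[H])-2\re\frac1{2\pi i}\oint_\T v\,\sT[H]\,dz .
\]
On $\T$ the radial derivative of $H$ is $-Q$, so $z\partial H=-Q/2+i\vartheta$ with $\vartheta$ real. Then $z^2\sT[H]=Q\partial_\theta\vartheta+Q^2/4+\vartheta^2$ is real, while $v/z$ is imaginary, and the second term vanishes. Finally, $H_r$ has mean $H$, and $\partial_z\partial_{z'}$ annihilates its covariance $G-G_{r\D}$. So $\sT[H]$ is the mean of $\sT[H_r]$, which identifies $\dot R$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{dloop}]
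Suppose first that $O$ is $\D$ minus a simple slit. Let $g_s$ be its radial Loewner chain, so that $\partial_sg_s=V_s(g_s)$ with $V_s(w)=w(x_s+w)/(x_s-w)$. Let $\psi_{s,t}$ be the collar map induced by $\phi_t$ after applying $g_s$, and $X_s$ its derivative at $t=0$. We decompose Brownian loops according to the first point of the slit that they meet, and use the Schwarzian formula for Brownian bubbles \cite{LW}. In radial coordinates this gives
\[
\Lambda_{\phi_t}(K)=\frac13\int x_s^2\,S\psi_{s,t}(x_s)\,ds,\qquad\text{so that}\qquad\partial_t\Lambda_{\phi_t}(K)\big|_{t=0}=\frac13\int x_s^2X_s'''(x_s)\,ds .
\]
On the other hand, $\partial_sSg_s=(g_s')^2\,V_s'''\circ g_s$, so $\partial_s\Res(vSg_s)=\Res(X_sV_s''')$. For $X=\zeta w^{1-j}-\bar\zeta w^{1+j}$,
\[
\re\Res(XV_s''')=2(j^3-j)\re(\zeta x_s^{-j})=-x_s^2X'''(x_s).
\]
By linearity, the two outer terms are also equal for $X_s$. Hence the derivative of $\Lambda_{\phi_t}(K)$ at $0$ is $-\frac13\re\Res(vS(f^{-1}))=\frac13\re\Res(v^fSf)$. By additivity along the flow,
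\[
\Lambda_{\phi_t}(K)=\frac13\int_0^t\re\Res(v^{f_{t'}}Sf_{t'})\,dt' .
\]
Both sides are continuous in $O$ for the Carath\'eodory topology. For the left side, this is because almost every Brownian loop that meets $\partial O$ surrounds a point of $\partial O$. Slit domains are dense, so the identity holds for all $O$. The domains containing $r\D$ form a compact set, which gives the uniformity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACSW} M. Ang, G. Cai, X. Sun and B. Wu. SLE loop measure and Liouville quantum gravity. arXiv:2409.16547.
\bibitem{AG} M. Ang and E. Gwynne. Cutting $\gamma$-Liouville quantum gravity by Schramm-Loewner evolution for $\kappa\notin\{\gamma^2,16/\gamma^2\}$. arXiv:2310.11455.
\bibitem{ARS} M. Ang, G. Remy and X. Sun. FZZ formula of boundary Liouville CFT via conformal welding. arXiv:2104.09478.
\bibitem{AFS} P. Araya, L. Fredes and A. Sep\'ulveda. Characterisation of Markov property on planar maps. arXiv:2505.05447.
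\bibitem{AHPS} J. Aru, N. Holden, E. Powell and X. Sun. Mating of trees for critical Liouville quantum gravity. arXiv:2109.00275.
\bibitem{BJ} G. Baverez and A. Jego. Conformal welding and the matter--Liouville--ghost factorisation. arXiv:2502.17076.
\bibitem{BBCK} J. Bertoin, T. Budd, N. Curien and I. Kortchemski. Martingales in self-similar growth-fragmentations and their connections with random planar maps. \emph{Probab. Theory Related Fields}, 172:663--724, 2018.
\bibitem{CCM} L. Chen, N. Curien and P. Maillard. The perimeter cascade in critical Boltzmann quadrangulations decorated by an $O(n)$ loop model. \emph{Ann. Inst. Henri Poincar\'e D}, 7, 2020.
\bibitem{Dub} J. Dub\'edat. $\SLE(\kappa,\rho)$ martingales and duality. \emph{Ann. Probab.}, 33:223--243, 2005.
\bibitem{GM} E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.}, 223, 2021; and Conformal covariance of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57, 2021.
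\bibitem{HL} N. Holden and M. Lehmkuehler. Liouville quantum gravity weighted by conformal loop ensemble nesting statistics. arXiv:2204.09905.
\bibitem{HM} L. Hughes and J. Miller. Equivalence of metric gluing and conformal welding in $\gamma$-Liouville quantum gravity for $\gamma\in(0,2)$. Preprint, 2022.
\bibitem{Kal} O. Kallenberg. \emph{Foundations of Modern Probability}. Second edition, Springer, 2002.
\bibitem{LW} G. Lawler and W. Werner. The Brownian loop soup. \emph{Probab. Theory Related Fields}, 128:565--588, 2004.
\bibitem{LGR} J.-F. Le Gall and A. Riera. Spatial Markov property in Brownian disks. arXiv:2302.01138.
\bibitem{MSW} J. Miller, S. Sheffield and W. Werner. Simple conformal loop ensembles on Liouville quantum gravity. \emph{Ann. Probab.}, 50, 2022. arXiv:2002.05698.
\bibitem{MSW2} J. Miller, S. Sheffield and W. Werner. Non-simple conformal loop ensembles on Liouville quantum gravity and the law of CLE percolation interfaces. arXiv:2006.14605.
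\bibitem{Pom} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.
\bibitem{SS} O. Schramm and S. Sheffield. A contour line of the continuum Gaussian free field. \emph{Probab. Theory Related Fields}, 157:47--80, 2013.
\bibitem{SW} S. Sheffield and W. Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.}, 176:1827--1917, 2012.
\bibitem{WW} W. Werner and H. Wu. From $\CLE(\kappa)$ to $\SLE(\kappa,\rho)$'s. \emph{Electron. J. Probab.}, 18, 2013.
\bibitem{Wu} D. Wu. The SLE bubble measure via conformal welding of quantum surfaces. arXiv:2302.13992.
\bibitem{Zhan} D. Zhan. SLE loop measures. \emph{Probab. Theory Related Fields}, 179, 2021. arXiv:1702.08026.
\end{thebibliography}

\end{document}
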